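# Diagonal geometry with arbitrarily many partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Cameron, Praeger and Schneider proved that, for $m\ge3$, any $m+1$ partitions of a set, every $m$ of which generate a Cartesian lattice, are coordinatised by a group. We extend this classification to any finite number $m+r$ of partitions, with no further hypothesis. The structures correspond to groups acting on $m+r$ sets, regularly on the product of any $r$ of them. We deduce the exact maximum number of partitions in dimension three for every finite order, and an explicit list of all structures of squarefree order. We also show that the coordinatising groups can be non-abelian, non-soluble, or pairwise non-isomorphic. This answers questions of Bailey, Cameron, Kinyon and Praeger.

## 1. Introduction

Let $Q_1,\dots,Q_n$ be partitions of a non-empty set $\Omega$, finite or infinite. Write $[n]=\{1,\dots,n\}$ and $I^c=[n]\setminus I$. The parts of $Q_i$ are called *$i$-lines*, and $Q_i[a]$ is the $i$-line through $a$. Isomorphisms are allowed to permute the partitions.

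The basic example is a *product* $X=X_1\times\dots\times X_n$, in which an $i$-line is obtained by varying the $i$th coordinate. We write $X_I=\prod_{i\in I}X_i$.

Call $I\subseteq[n]$ a *basis* if $(\Omega;Q_i,\ i\in I)$ is isomorphic to a product. For non-discrete partitions, this says that the $Q_i$ with $i\in I$ are the minimal non-trivial elements of a Cartesian lattice of dimension $|I|$.

**Definition.** Let $m\ge2$, $r\ge1$ and $n=m+r$. An *$(m,r)$-system* consists of $n$ non-discrete partitions of a set such that every $m$-subset of $[n]$ is a basis. When $m=2$, and only then, we also require every three partitions to form a Latin square isotopic to a group table.

In [2] these are called mutually orthogonal diagonal semilattices when $m\ge3$, and mutually orthogonal group squares when $m=2$.

### 1.1 Previous results

The main theorem of Bailey, Cameron, Praeger and Schneider [1] classifies the case $r=1$. For $m\ge3$, an $(m,1)$-system consists of the minimal partitions of the diagonal semilattice $\mathfrak D(T,m)$ of a unique group $T$.

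In an $(m,r)$-system, each $(m+1)$-subset $C\subseteq[n]$ therefore determines a *coordinate group* $T_C$. These groups have a common cardinality $N$, the *order* of the system. Section 8 of [1] asks for a description of the systems with $r\ge2$, and asks which non-abelian groups occur. It also asks for a good upper bound on $n$, recording only $n\le m+N-1$.

The strongest results I know for $r\ge2$ are those of Bailey, Cameron, Kinyon and Praeger [2]. For $m\ge3$ they treat *regular* systems, whose partitions are coset partitions in a direct power of a group. Under that extra hypothesis they show that the $T_C$ are abelian and all isomorphic. They construct regular systems from arcs in projective spaces, and give a $(2,2)$-system whose four groups have three isomorphism types. They leave the following questions open.

- Do non-regular systems with $m\ge3$ and $r\ge2$ exist? They call this their main problem.
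- For $m\ge3$, must the groups $T_C$ all be isomorphic?
- For $m=2$, can they be pairwise non-isomorphic?
- How large can $r$ be for a given order, or for a given coordinate group?

### 1.2 New results

Let $G\le\prod_i\operatorname{Sym}(X_i)$. Then $G$ permutes the $i$-lines of $X$, so their images partition the orbit space $G\backslash X$. We always equip $G\backslash X$ with these $n$ partitions.

**Definition.** An *$(m,r)$-frame* is a group $G$ acting on $n=m+r$ sets $X_1,\dots,X_n$, each of size at least two, such that $G$ is regular (sharply transitive) on $X_I$ whenever $|I|=r$.

An isomorphism of frames is an isomorphism of products $X\to X'$ that conjugates $G$ to $G'$.

**Theorem 1 (classification).** *Let $m\ge2$ and $r\ge1$.*

1. *Every $(m,r)$-system is isomorphic to $G\backslash X$ for an $(m,r)$-frame, unique up to isomorphism. Conversely, every $(m,r)$-frame gives an $(m,r)$-system.*
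2. *The automorphism group of the system is $N_W(G)/G$, where $W$ is the automorphism group of the product $X$.*
3. *The group $T_C$ is the stabiliser in $G$ of a point of $X_{C^c}$.*

For $r=1$, a frame is a group $T$ acting on $m+1$ copies of itself. The quotient is the set of cosets of the diagonal subgroup of $T^{m+1}$, so we recover the main theorem of [1]. Our proof does not use that theorem.

The method also strengthens the case $r=1$: four of the $m+1$ hypotheses already produce the group.

**Theorem 2.** *Let $m\ge3$, and let $Q_1,\dots,Q_{m+1}$ be non-discrete partitions of $\Omega$. Suppose that $\{j\}^c$ is a basis for $j=1,2,3,4$. Then there are a group $T$, unique up to isomorphism, and $T$-sets $X_5,\dots,X_{m+1}$ such that the structure is*
$$T\backslash(T^4\times X_5\times\dots\times X_{m+1}).$$
*For $j\ge5$, the set $\{j\}^c$ is a basis if and only if $T$ is regular on $X_j$. The analogous statement with three in place of four is false.*

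The *components* of an integer $N\ge2$ are the prime powers in its prime factorisation.

**Theorem 3 (existence).** *Let $m,r\ge2$ and $n=m+r$, and let $q$ be the smallest component of $N$.*

1. *An $(m,r)$-system of order $N$ exists if and only if one of order $q'$ exists for every component $q'$ of $N$.*
2. *The condition $\max(m,r)\le q-1$ is necessary, and the condition $n\le q+1$ is sufficient.*
3. *Suppose that $q$ is prime or $\min(m,r)\le3$. Then a system exists if and only if either $n\le q+1$, or $q$ is even, $n=q+2$ and $\min(m,r)=3$.*

Thus the maximum number of partitions in a system of order $N$ is as follows.

| Case | Maximum $n$ |
|---|---|
| $m=2$ | $q+1$ |
| $m=3$, $q$ odd | $q+1$ |
| $m=3$, $q$ even | $q+2$ |
| any $m$, $q$ prime | $\max(m,q)+1$ |
| $m\ge q$ | $m+1$ |

The first row says that MacNeish's conjecture, which is false for general Latin squares, holds for mutually orthogonal group squares.

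An *$[n,r]$ MDS code* over a commutative ring $R$ is a submodule of $R^n$ that projects bijectively onto every set of $r$ coordinates.

**Theorem 4 (squarefree order).** *Let $m,r\ge2$ and $n=m+r$, and let $N>1$ be squarefree.*

1. *Up to isomorphism, the $(m,r)$-frames of order $N$ are exactly the following. Choose a factorisation $N=ab$, $[n,r]$ MDS codes $\mathcal A$ over $\mathbb Z/a$ and $\mathcal B$ over $\mathbb Z/b$, and a homomorphism $\mu:\mathcal B\to(\mathbb Z/a)^\times$. Let $(c,d)\in\mathcal A\rtimes_\mu\mathcal B$ act on $X_i=\mathbb Z/a\times\mathbb Z/b$ by*
$$(u,v)\mapsto(\mu(d)u+c_i,\ v+d_i).$$
2. *Let $K$ be a group of order $N$. An $(m,r)$-system with all $T_C\cong K$ exists if and only if $n\le p+1$ for every prime $p\mid N$, with strict inequality whenever a Sylow $p$-subgroup of $K$ is not normal.*

**Theorem 5 (examples).** *Let $m,r\ge2$ and $n=m+r$.*

1. *There is a finite $(m,r)$-system whose $\binom n{m+1}$ coordinate groups are pairwise non-isomorphic.*
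2. *For every prime $p\ge n$, there is an $(m,r)$-system of order $p^3$, with all $T_C$ non-abelian, in which the group of automorphisms fixing each $Q_i$ is intransitive on $\Omega$. In particular, the $Q_i$ are not coset partitions for any group structure on $\Omega$, so the system is not regular.*
3. *Every finite soluble group embeds in a finite group $K$ such that some $(m,r)$-system has all $T_C\cong K$.*
4. *For every non-trivial group $S$ and every prime $p\ge m+2$, some $(m,2)$-system has all $T_C\cong S^{(p-1)/2}$.*

For example, $A_5\times A_5$ occurs with five partitions in dimension three.

Theorem 5 settles the first three questions of §1.1. Theorems 3 and 4 settle the fourth in the ranges stated. I do not determine the maximum $n$ in every case; that problem is tied to the maximum length of MDS codes over prime-power alphabets.

### 1.3 Sources of the methods

Recovering a product as a universal cover from conditions on three directions at a time is an instance of Tits's local approach to buildings [13]. I do not claim that principle as new, and §2 proves directly the version needed here. The use of groups of parallel projections together with closure conditions goes back at least to Gleason [8].

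The point stabilisers of an $(m,2)$-frame are pairwise complementary subgroups, so they define a translation net. Sylow reductions and non-abelian examples are known for translation nets [9, 10]. Keita and Shapiro [11] recently proved the MacNeish bound for nets with a point-transitive group fixing every parallel class. By Theorem 5(2), our systems need not have such a group.

The orbits of a finite frame are topolinear MDS codes in the sense of [12]. The wreath-product argument for Theorem 5(3) follows Cedó, Jespers and del Río [6].

## 2. Quotients of products

For $G\le\prod_i\operatorname{Sym}(X_i)$, let $d(G)$ be the least Hamming distance between $x$ and $gx$, over all $x\in X$ and $1\ne g\in G$. Put $d(1)=\infty$.

Let $\pi:X\to G\backslash X$ be the projection. If $d(G)\ge2$, then $\pi$ maps each $i$-line bijectively onto an $i$-line. An *$I$-flat* of $X$ is a subset obtained by fixing the coordinates outside $I$. We write $x[i{:}t]$ for $x$ with its $i$th coordinate replaced by $t$.

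**Lemma 6.** *If $d(G)\ge2$, then $I$ is a basis of $G\backslash X$ if and only if $G$ is regular on $X_{I^c}$.*

*Proof.* Let $F$ be an $I$-flat. If $G$ is regular on $X_{I^c}$, then $\pi|_F$ is a bijection onto $G\backslash X$. It takes $i$-lines onto $i$-lines for $i\in I$, so $I$ is a basis.

Conversely, identify $G\backslash X$, with its partitions indexed by $I$, with a product $\prod_{i\in I}Y_i$. For $x\in F$ and $j\in I$, the $j$th coordinate of $\pi(x)$ is unchanged when we alter $x_i$ for $i\in I\setminus\{j\}$. It is therefore a function of $x_j$ alone. This function is a bijection $X_j\to Y_j$, because $\pi$ is bijective on lines.

Hence $\pi|_F$ is bijective. Surjectivity shows that $G$ is transitive on $I$-flats. Injectivity shows that an element stabilising $F$ fixes its points, and so is trivial. ∎

Now consider arbitrary partitions $Q_1,\dots,Q_n$ of $\Omega$. A *step* of type $i$ is an ordered pair of points on an $i$-line. A *path* is a finite sequence of consecutive steps. The structure is *connected* if any two points are joined by a path.

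The *square condition* is:

**(S)** If $i\ne j$, $b\in Q_i[a]$ and $c\in Q_j[a]$, then $Q_j[b]\cap Q_i[c]$ is a single point $d$.

We call $(a,b,c,d)$ an *$ij$-square*. Taking $b=c=a$ shows that lines of different types share at most one point.

Assume (S). For a step $(a,b)$ of type $i$, define the *transport* $\tau^k_{ab}:Q_k[a]\to Q_k[b]$ as follows. If $k=i$, it is the identity. If $k\ne i$, it sends $c$ to the point of $Q_k[b]\cap Q_i[c]$. Put
$$X(a)=\prod_kQ_k[a],\qquad \tau_{ab}=\prod_k\tau^k_{ab}:X(a)\to X(b).$$
For $a,b,b'$ on one line,
$$\tau_{aa}=1,\qquad \tau_{bb'}\tau_{ab}=\tau_{ab'}.\tag{1}$$
So the transports are bijections. Composing them gives a map $\tau_\gamma$ for each path $\gamma$. The maps $\tau_\gamma$ for closed paths at $a$ form the *holonomy group* at $a$, a subgroup of $\prod_k\operatorname{Sym}(Q_k[a])$.

The *cube condition* is:

**(C)** For distinct $i,j,k$ and every $ij$-square $(a,b,c,d)$, we have $\tau^k_{bd}\tau^k_{ab}=\tau^k_{cd}\tau^k_{ac}$.

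For $k=i$ this equation is automatic, since both sides are the map $Q_i[a]\to Q_i[c]$ along $j$-lines. It is likewise automatic for $k=j$. So (C) gives
$$\tau_{bd}\tau_{ab}=\tau_{cd}\tau_{ac}.\tag{2}$$
Each instance of (S) or (C) involves at most three partitions. Both conditions hold in a product.

**Proposition 7.** *A connected structure satisfies (S) and (C) if and only if it is isomorphic to some $G\backslash X$ with $d(G)\ge3$. Every isomorphism $G\backslash X\to G'\backslash X'$ between such quotients is induced by an isomorphism of products $X\to X'$ conjugating $G$ to $G'$.*

*Proof.* **Step 1: normal forms.** Assume (S) and (C). Consider the pairs $(a,x)$ with $a\in\Omega$ and $x\in X(a)$. Define an equivalence relation by $(a,x)\approx(b,\tau_\gamma x)$ for each path $\gamma$ from $a$ to $b$. Write $\underline b=(b,\dots,b)\in X(b)$. We claim that each class contains exactly one pair of the form $(b,\underline b)$.

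Define
$$s_i(a,x)=(x_i,\ \tau_{a x_i}x).$$
By (1),
$$s_i(b,\tau_{ab}x)=s_i(a,x)\qquad\text{for }b\in Q_i[a].\tag{3}$$
In particular, $s_i^2=s_i$.

For $i\ne j$, put $b=x_i$ and $c=x_j$, and complete the square $(a,b,c,d)$. By (2),
$$s_js_i(a,x)=(d,\tau_{bd}\tau_{ab}x)=(d,\tau_{cd}\tau_{ac}x)=s_is_j(a,x).$$
Thus the $s_i$ commute.

The map $s=s_1\cdots s_n$ sends each pair to an equivalent pair. By (3) and commutativity, it is constant on each class. Its values are fixed by every $s_i$, so they have the form $(b,\underline b)$. Every pair of this form is fixed by $s$. The claim follows.

**Step 2: the covering map.** Fix $o\in\Omega$, put $X=X(o)$, and let $G$ be the holonomy group at $o$. Define $e:X\to\Omega$ by
$$e(x)=b\iff(o,x)\approx(b,\underline b).$$
By connectedness, $e$ is onto. By Step 1, its fibres are the $G$-orbits.

Suppose that $\tau_\gamma x=\underline b$. Then $\tau_\gamma$ maps the $i$-line through $x$ bijectively onto $\{\underline b[i{:}c]:c\in Q_i[b]\}$. Moreover, $\tau_{bc}(\underline b[i{:}c])=\underline c$. So $e$ maps this $i$-line bijectively onto $Q_i[b]$, and hence induces an isomorphism $G\backslash X\to\Omega$.

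If $x$ and $gx$ lie on a common line, then $gx=x$, because $e$ is injective on lines. For the same reason, $g$ then fixes every line through $x$ pointwise, so $g=1$.

If $x$ and $gx$ differ in exactly two coordinates $i,j$, put $y=x[i{:}(gx)_i]$. The distinct points $e(x)$ and $e(y)$ then share both an $i$-line and a $j$-line, contrary to (S). Hence $d(G)\ge3$.

**Step 3: the converse.** Let $d(G)\ge3$. Then $\pi$ is injective on each $\{i,j\}$-flat and maps lines onto lines. This gives (S), and shows that every square lifts to a square of $X$.

For $x\in X$, let $\pi_x:X\to X(\pi(x))$ be the product of the bijections $t\mapsto\pi(x[i{:}t])$. If $x,y$ lie on a common line, the definition of transport gives
$$\tau_{\pi(x)\pi(y)}=\pi_y\pi_x^{-1}.\tag{4}$$
Applying (4) to a lifted square gives (C).

**Step 4: uniqueness.** Continue with $G\backslash X$ as in Step 3, and let $o=\pi(x)$ be any point. A closed path at $o$ lifts to a path from $x$ to some $gx$, and every $g\in G$ arises in this way. By (4), its transport is
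$$\pi_{gx}\pi_x^{-1}=\pi_xg^{-1}\pi_x^{-1}.$$
So $\pi_x$ identifies $G$ with the holonomy group at $o$. Since $\pi_y(y)=\underline{\pi(y)}$, equation (4) also gives $e\circ\pi_x=\pi$.

Thus $(X,G,\pi)$ is identified with the triple built in Step 2. That triple is defined from the partitions and a base point alone. An isomorphism $\varphi$ of quotients therefore carries the triple at $o$ to the triple at $\varphi(o)$, which gives the required lift. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** An $(m,r)$-system is connected, because it has a basis. If $m\ge3$, any three indices lie in a basis, so (S) and (C) hold.

If $m=2$, then (S) holds because every pair is a basis. For a group $T$ acting by left multiplication, the quotient $T\backslash T^3$ is the table of $T$. Indeed, on the representatives $(1,u,v)$ its three partitions are given by the values of $u$, $v$ and $u^{-1}v$. This quotient satisfies (C) by Proposition 7. So (C) holds for every triple of partitions in the system.

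In both cases, Proposition 7 represents the system as $G\backslash X$. By Lemma 6, $G$ is regular on every product of $r$ factors, so it is a frame.

Conversely, a frame has $d(G)\ge m+1\ge3$. By Lemma 6, every $m$-subset is a basis of $G\backslash X$.

Let $|C|=m+1$, and let $T$ be the stabiliser of a point of $X_{C^c}$. Since $|C^c|=r-1$, the group $G$ is transitive on $X_{C^c}$, and $T$ is regular on $X_i$ for each $i\in C$. The corresponding $C$-flat therefore maps onto $G\backslash X$, and the fibres are the $T$-orbits. So the partitions indexed by $C$ form $T\backslash T^{m+1}$.

On the representatives $(1,t_1,\dots,t_m)$, these are the partitions of $T^m$ into right cosets of the diagonal subgroup and of the coordinate subgroups. They are the minimal partitions of $\mathfrak D(T,m)$. This proves (3), and verifies the group-table condition when $m=2$. Uniqueness in (1) follows from Proposition 7.

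Proposition 7 also shows that $N_W(G)$ maps onto the automorphism group of the system. Let $w$ lie in the kernel. After multiplying by an element of $G$, we may assume that $w$ fixes a point $x$. The map $\pi$ is injective on the union of the lines through $x$, since $d(G)\ge3$. So $w$ fixes these lines pointwise, and $w=1$. This proves (2). ∎

**Proof of Theorem 2.** Any three indices avoid one of $1,2,3,4$, and so lie in a basis. Hence the structure is connected and satisfies (S) and (C). By Proposition 7 it is $T\backslash X$ with $d(T)\ge3$, for an essentially unique $(T,X)$. By Lemma 6, $\{j\}^c$ is a basis exactly when $T$ is regular on $X_j$.

For the last assertion, take the direct product of a Latin square not isotopic to a group with $m-2$ sets of size two. Omitting any of the three Latin-square partitions leaves a basis. By Proposition 7 and Lemma 6, the Latin square fails (C), and hence so does the whole structure. It is therefore not a quotient by a group that is regular on three factors. ∎

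From now on we work with frames. Their *order* is the common size $N$ of the $X_i$, so that $|G|=N^r$ in the finite case.

## 4. Proof of Theorem 3

We use the following known facts.

- **(F1)** An $[n,r]$ MDS code over $\mathbb F_q$ exists whenever $1\le r\le n\le q+1$ (Reed–Solomon codes). For even $q\ge4$ there are also $[q+2,3]$ and $[q+2,q-1]$ MDS codes (hyperoval codes and their duals).
- **(F2)** (Ball [3].) If $p$ is prime and $2\le r\le p$, then an $[n,r]$ MDS code over $\mathbb F_p$ has $n\le p+1$.
- **(F3)** Let $Y$ be a set of odd size $q\ge5$, and let $r\in\{3,q-1\}$. Then no subset of $Y^{q+2}$ projects bijectively onto every $r$ coordinates. This is due to Bush [5] for $r=3$; for $r=q-1$ see Bespalov [4].

**(1)** Direct products of $(m,r)$-frames are $(m,r)$-frames, which proves sufficiency.

Conversely, let $G$ be a frame of order $N$, and let $q'=p^e$ be a component of $N$. A Sylow $p$-subgroup $P$ of $G$ has order $(q')^r$. Choose a smallest $P$-orbit $Y_i\subseteq X_i$ for each $i$. The orbit sizes are powers of $p$ with sum $N$. So $|Y_i|$ divides $N$, and hence $|Y_i|\le q'$.

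For $|I|=r$, the group $P$ acts freely on $Y_I$. Therefore
$$(q')^r=|P|\le\prod_{i\in I}|Y_i|\le(q')^r.$$
Equality holds throughout, so $(P;Y_1,\dots,Y_n)$ is a frame of order $q'$.

**(2)** An $[n,r]$ MDS code over a field acts by translation on $n$ copies of that field and forms a frame. So $n\le q+1$ is sufficient, by (F1) and part (1).

For necessity, part (1) lets us assume that the order is $q$. The stabiliser of a point in a product of $r-2$ factors is an $(m,2)$-frame on the other factors. It is a group of order $q^2$ with $m+2$ point stabilisers of order $q$ that pairwise intersect trivially. Hence $(m+2)(q-1)\le q^2-1$, that is, $m\le q-1$.

Deleting $m-2$ factors from the original frame gives a $(2,r)$-frame. Its system has $q^2$ points. The $r+2$ lines through a point have size $q$ and meet only in that point. Hence $r\le q-1$.

**(3)** Sufficiency follows from (F1) and part (1), because every other component of $N$ is at least $q+1$. For necessity, we again assume that the order is $q$.

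Suppose that $q=p$ is prime. The $p$-group $G$ induces a cyclic group of order $p$ on each $X_i$. Identifying each $X_i$ suitably with $\mathbb F_p$, we obtain:

$$\text{a frame of prime order is an MDS code acting by translations.}\tag{5}$$

Since $r\le p-1$, (F2) gives $n\le p+1$.

If $\min(m,r)=2$, then part (2) gives $n\le q+1$. If $\min(m,r)=3$, it gives $q\ge4$ and $n\le q+2$. When $n=q+2$, we have $r\in\{3,q-1\}$, and a $G$-orbit in $X$ projects bijectively onto every $r$ coordinates. By (F3), $q$ is even. ∎

## 5. Proof of Theorem 4

Throughout this section, $m,r\ge2$. By the proof of Theorem 3(1) and by (5), the Sylow subgroups of a frame of squarefree order are elementary abelian.

**Lemma 8.** *Let $G$ be an $(m,r)$-frame of order $p\ell$, where $p<\ell$ are odd primes. Then its Sylow $\ell$-subgroup is normal, and $G$ acts on it by scalars.*

*Proof.* Fix $x\in X$, and let $H_i$ be the stabiliser of $x_i$.

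First let $r=2$. Since $\ell\nmid p^2-1$, Sylow's theorem gives a normal Sylow subgroup $P\cong\mathbb F_\ell^2$. The quotient $G/P$ is abelian. The subgroups $H_i\cap P$ are distinct one-dimensional subspaces, and $H_i$ preserves $H_i\cap P$.

Suppose that $G$ does not act by scalars. As $G=H_iH_j$ for $i\ne j$, at most one $H_i$ acts by scalars. Since $n\ge4$, we obtain three commuting non-scalar $2\times2$ matrices, preserving three different one-dimensional subspaces respectively. But commuting non-scalar $2\times2$ matrices are linear polynomials in one another. They therefore have the same invariant one-dimensional subspaces, and there are at most two of these. This is a contradiction.

For general $r$ and $j\in[r]$, put
$$T_j=\bigcap_{i\in[r]\setminus\{j\}}H_i.$$
This group is regular on $X_j$. The $T_j$ generate $G$: inductively $T_1,\dots,T_{r-1}$ generate $H_r$, and $T_r$ is transitive on $X_r$.

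Let $L_j$ be the unique subgroup of order $\ell$ in $T_j$. For $k\ne j$, the group $\bigcap_{i\in[r]\setminus\{j,k\}}H_i$ is an $(m,2)$-frame containing $T_j$ and $T_k$. By the case $r=2$, its Sylow $\ell$-subgroup is $L_j\times L_k$, and $T_j$ acts on it by scalars.

So the $L_j$ commute. Their product is direct, because $H_j$ contains every $L_k$ except $L_j$. Each element of $T_j$ acts on every $L_k$ by the same scalar as on $L_j$. Since the $T_j$ generate $G$, the lemma follows. ∎

**Proof of (1).** The displayed actions form a frame. Indeed, $(c,d)$ sends the origin to $((c_i,d_i))_i$, and both codes are MDS.

Conversely, let $G$ be a frame of squarefree order $N$. By Theorem 3(2), $N$ is odd. So $G$ is soluble by the Feit–Thompson odd order theorem.

We use P. Hall's theory [7, Chapter I, §4]. A finite soluble group has a *Sylow basis*, that is, pairwise permutable Sylow subgroups $P_p$, one for each prime divisor of its order. Given such a basis, every subgroup has a conjugate $H$ such that $H\cap P_p$ is a Sylow $p$-subgroup of $H$ for all $p$.

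Fix a Sylow basis of $G$, and choose each $x_i\in X_i$ so that its stabiliser $H_i$ has this property. Then $P_p$ is a frame of order $p$ on the orbits $P_px_i$. By (5), it is an MDS code over $\mathbb F_p$, with
$$P_p\cap H_i=\{c\in P_p:c_i=0\}.$$

For $p<\ell$, the orbit of $x_i$ under $P_pP_\ell$ has size at most $p\ell$. The counting argument in Theorem 3(1) shows that $P_pP_\ell$ is a frame of order $p\ell$ on these orbits. By Lemma 8, $P_p$ normalises $P_\ell$ and acts on it through a character
$$\mu_{p\ell}:P_p\to\mathbb F_\ell^\times.$$

Let $a$ be the product of the primes $\ell$ for which some $\mu_{p\ell}$ is non-trivial, and put $b=N/a$. If $\mu_{p\ell}\ne1$, then $P_\ell=[P_\ell,P_p]$. For every prime $s>\ell$ dividing $N$, the group $P_pP_\ell$ acts on $P_s$ by scalars, so $P_\ell$ then centralises $P_s$.

It follows that $\mathcal A=\prod_{\ell\mid a}P_\ell$ and $\mathcal B=\prod_{p\mid b}P_p$ are abelian, and that $G=\mathcal A\rtimes_\mu\mathcal B$ for some $\mu:\mathcal B\to(\mathbb Z/a)^\times$. By the Chinese remainder theorem, $\mathcal A$ and $\mathcal B$ are MDS codes over $\mathbb Z/a$ and $\mathbb Z/b$.

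Finally, $H_i$ is generated by the subgroups $H_i\cap P_p$. So $H_i=\{(c,d):c_i=0,\ d_i=0\}$. This is the stabiliser of $(0,0)$ in the displayed transitive action, which is therefore isomorphic to $X_i$.

**Proof of (2).** In the frame of part (1), $T_C$ consists of the pairs $(c,d)$ supported on $C$.

Suppose that all $T_C\cong K$. Theorem 3 gives $n\le p+1$ for each prime $p\mid N$. If a Sylow $p$-subgroup of $K$ is not normal, then $p\mid b$, and $K$ has a non-abelian subgroup of order $p\ell$ for some prime $\ell\mid a$. All subgroups of this order in $K$ are conjugate, by Hall's theorem.

Hence, for every $C$, the $\ell$-component of $\mu$ is non-trivial on the words of $P_p$ supported on $C$. Regard this character as a linear functional $P_p\to\mathbb F_p$. Appending it as an extra coordinate gives an $[n+1,r]$ MDS code. By (F2), $n\le p$.

Conversely, assume the inequalities. By Hölder's theorem on groups of squarefree order, $K\cong\mathbb Z/a\rtimes_\nu\mathbb Z/b$ for some $a$, $b$ and $\nu$.

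If $p\mid b$ and $\nu$ is non-trivial on the $p$-part of $\mathbb Z/b$, then the Sylow $p$-subgroups of $K$ are not normal, so $n\le p$. In this case, take an $[n+1,r]$ MDS code over $\mathbb F_p$. Use its first $n$ coordinates as the code at $p$, and let $\alpha_p$ be its last coordinate. For every other prime $p\mid N$, take any $[n,r]$ MDS code, and put $\alpha_p=0$.

These choices give $\mathcal A$, $\mathcal B$ and a homomorphism $\alpha=(\alpha_p)_{p\mid b}:\mathcal B\to\mathbb Z/b$. Put $\mu=\nu\circ\alpha$. Each non-zero $\alpha_p$ is bijective on the words supported on $C$, so every $T_C\cong K$. ∎

## 6. Proof of Theorem 5

### 6.1 An affine construction

Let $R$ be a commutative ring, $\mathcal C$ an $[n,r]$ MDS code over $R$, and $\alpha:\mathcal C\to R$ a linear map. For $|C|=m+1$, the words supported on $C$ form a free module of rank one. Choose a generator $z_C$.

Let $V\ne0$ be an $R$-module, and let $K$ be a group of $R$-affine permutations acting regularly on $V$. Write its elements as $k_v(x)=\lambda_vx+v$, for $v\in V$. Then
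$$k_vk_w=k_{v+\lambda_vw},\qquad \lambda_v\lambda_w=\lambda_{v+\lambda_vw}.$$

The module $\mathcal C_V=\mathcal C\otimes_RV\le V^n$ projects bijectively onto any $r$ coordinates. The map $\alpha$ extends to $\alpha:\mathcal C_V\to V$. For $c\in\mathcal C_V$, let $g_c$ act on $X_i=V$ by
$$g_c(x_i)=\lambda_{\alpha(c)}x_i+c_i.$$

**Lemma 9.** *The maps $g_c$ form an $(m,r)$-frame. If $\alpha(z_C)$ is a unit, then $T_C\cong K$. If $\alpha(z_C)=0$, then $T_C\cong(V,+)$.*

*Proof.* Linear maps of $V$, applied coordinatewise, preserve $\mathcal C_V$ and commute with $\alpha$. Hence
$$g_cg_d=g_{c+\lambda_{\alpha(c)}d}.$$
Taking $d=-\lambda_{\alpha(c)}^{-1}c$ gives the inverse of $g_c$. So the $g_c$ form a group. Since $g_c(0)=c$, this group is regular on any $r$ coordinates.

By Theorem 1(3), $T_C=\{g_{z_C\otimes v}:v\in V\}$. The homomorphism $g_c\mapsto k_{\alpha(c)}$ maps $T_C$ bijectively onto $K$ when $\alpha(z_C)$ is a unit. When $\alpha(z_C)=0$, the group $T_C$ consists of translations. ∎

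If $R$ is a finite field with at least $n$ elements, we can make every $\alpha(z_C)$ a unit. Take an $[n+1,r]$ MDS code, let $\mathcal C$ be its projection to the first $n$ coordinates, and let $\alpha$ be the last coordinate. The same works for a finite product of such fields. Call this the *standard choice*.

For parts (1) and (2), take $V=\mathbb F_p^3$, and let $K$ be the non-abelian Heisenberg group of maps
$$(u,v,w)\mapsto(u+a,\ v+b,\ w+av+c).$$

### 6.2 Part (1)

Choose distinct primes $p_C>\binom n{m+1}$, one for each $C$. Since $\binom n{m+1}\ge n$, there is an $[n,r]$ MDS code over $\mathbb F_{p_C}$. Its word $z_D$ has support exactly $D$, so these words are pairwise non-proportional.

In the space of functionals vanishing on $z_C$, each condition $\alpha(z_D)=0$ with $D\ne C$ defines a proper subspace. Fewer than $p_C$ proper subspaces cannot cover this space. So we can choose $\alpha$ vanishing on $z_C$ and on no other $z_D$.

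Apply Lemma 9, and take the direct product of the resulting frames over all $C$. In the product, the Sylow $p_C$-subgroup of $T_D$ is abelian if and only if $D=C$. Hence the groups $T_D$ are pairwise non-isomorphic.

### 6.3 Part (2)

Make the standard choice over $\mathbb F_p$. Then all $T_C$ are non-abelian. Note that $p$ is odd, as $p\ge n\ge4$. The group $G$ is $\mathcal C^3$ with multiplication
$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+\alpha(a)b').$$
Let $H_j$ be the stabiliser of $0\in X_j$.

Suppose that the automorphisms fixing every partition are transitive on $\Omega$. By Theorem 1(2), the normaliser of $G$ in $\prod_j\operatorname{Sym}(X_j)$ is transitive on $X$. Fix $i$. Conjugation by a suitable element of this normaliser gives $\theta\in\operatorname{Aut}(G)$ which preserves $H_j$ for $j\ne i$ and maps $H_i$ to the stabiliser of $(0,1,0)\in X_i$.

We linearise $\theta$ by the Baer correspondence. Define a bijection $L:G\to\mathcal C_V=\mathcal C^3$ by
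$$L(a,b,c)=(a,\ b,\ c-\tfrac12\alpha(a)b).$$
For $g=(a,b,c)$ and $h=(a',b',c')$, the commutator $[g,h]=(0,0,\alpha(a)b'-\alpha(a')b)$ is central, and
$$L\big(gh[g,h]^{(p-1)/2}\big)=L(g)+L(h).$$
Hence $\Theta=L\theta L^{-1}$ is $\mathbb F_p$-linear. Also, $L(H_j)$ is the kernel of the $j$th coordinate map $\mathcal C_V\to V$. So, for each $j\ne i$, the map $\Theta$ induces some $\Theta_j\in\operatorname{GL}(V)$ on the $j$th coordinate.

Given $j,k\ne i$, choose an $(m+1)$-set $C$ containing $i,j,k$. The subspace $z_C\otimes V$ is the intersection of the $L(H_t)$ with $t\notin C$, so it is $\Theta$-invariant. The $j$th and $k$th entries of $z_C$ are non-zero. Comparing these two coordinates on $z_C\otimes V$ gives $\Theta_j=\Theta_k$.

An element of $\mathcal C_V$ is determined by its coordinates other than $i$. Therefore $\Theta=1\otimes\Theta_j$, and $\theta$ preserves $H_i$ too.

So $H_i$ fixes $(0,1,0)\in X_i$. This means that $\alpha(a)=0$ whenever $a\in\mathcal C$ and $a_i=0$. This holds for every $i$. Since $r\ge2$, the kernels of two coordinates span $\mathcal C$. Hence $\alpha=0$, a contradiction.

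Finally, right multiplication in a group is transitive and preserves every partition into right cosets. So the $Q_i$ cannot all be such partitions.

### 6.4 Part (3)

Let $S\ne1$ be a finite soluble group. Let $R=\prod_pF_p$, over the primes $p$ dividing $|S|$, where $F_p$ is a finite field of characteristic $p$ with at least $n$ elements.

We show by induction on order that every quotient $\bar S$ of $S$ embeds in a regular affine group on a finite $R$-module. The trivial group acts on the zero module.

If $\bar S\ne1$, let $A$ be a minimal normal subgroup. It is an elementary abelian $p$-group for some $p$. By induction, $\bar S/A$ embeds in a regular affine group $K_0$ on a finite module $V_0$. Put
$$M=(A\otimes_{\mathbb F_p}F_p)^{K_0}.$$
The Kaloujnine–Krasner embedding gives
$$\bar S\hookrightarrow A\wr(\bar S/A)\hookrightarrow M\rtimes K_0.$$
The last group acts regularly and affinely on $M\oplus V_0$ by $(w,k)(y,v)=(w+ky,\ kv)$. This completes the induction. Now apply Lemma 9 with the standard choice.

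### 6.5 Part (4)

We use the classical perfect one-factorisation of the complete graph on $p+1$ vertices, with one vertex deleted. Put $k=(p-1)/2$. For $i\in\mathbb F_p$, let
$$E_i=\big\{\{i+t,\ i-t\}:1\le t\le k\big\}.$$
This is the matching on $\mathbb F_p$ defined by the reflection $u\mapsto2i-u$. The product of two distinct reflections is a non-zero translation. So for $i\ne j$ the graph $E_i\cup E_j$ is connected. It has $p-1$ edges, and is therefore a spanning tree.

Let $G$ be the group of functions $f:\mathbb F_p\to S$ with $f(0)=1$, under pointwise multiplication. Let it act on $X_i=S^k$ by
$$(f\cdot x)_t=f(i+t)\,x_t\,f(i-t)^{-1}.$$

For $x,y\in X_i\times X_j$, the equation $f\cdot x=y$ imposes one condition on each edge of the tree $E_i\cup E_j$. That condition determines the value of $f$ at either end of the edge from its value at the other. There is therefore exactly one solution with $f(0)=1$. Hence any $m+2$ of the sets $X_i$ form an $(m,2)$-frame.

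The stabiliser of $(1,\dots,1)\in X_i$ consists of the functions that are constant on each of the $k+1$ connected components of $(\mathbb F_p,E_i)$ and trivial on the one containing $0$. It is isomorphic to $S^k$. By Theorem 1(3), every $T_C\cong S^k$. ∎

## References

1. R. A. Bailey, P. J. Cameron, C. E. Praeger and C. Schneider, *The geometry of diagonal groups*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2007.10726.
2. R. A. Bailey, P. J. Cameron, M. Kinyon and C. E. Praeger, *Diagonal groups and arcs over groups*, Des. Codes Cryptogr. 90 (2022); arXiv:2010.16338.
3. S. Ball, *On sets of vectors of a finite vector space in which every subset of basis size is a basis*, J. Eur. Math. Soc. 14 (2012), 733–748.
4. E. Bespalov, *On the non-existence of extended perfect codes and some perfect colorings*, arXiv:2008.13260.
5. K. A. Bush, *Orthogonal arrays of index unity*, Ann. Math. Statist. 23 (1952), 426–434.
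6. F. Cedó, E. Jespers and Á. del Río, *Involutive Yang–Baxter groups*, Trans. Amer. Math. Soc. 362 (2010), 2541–2558.
7. K. Doerk and T. Hawkes, *Finite Soluble Groups*, de Gruyter, 1992.
8. A. M. Gleason, *Finite Fano planes*, Amer. J. Math. 78 (1956), 797–807.
9. D. Hachenberger, *Constructions of large translation nets with nonabelian translation groups*, Des. Codes Cryptogr. 1 (1991).
10. D. Jungnickel, *Existence results for translation nets*, in *Finite Geometries and Designs*, London Math. Soc. Lecture Note Ser. 49, 1981.
11. A. Keita and I. Shapiro, *Transitive sets of mutually orthogonal Latin squares*, arXiv:2601.22205.
12. D. Krotov and V. Potapov, *Constructions of transitive latin hypercubes*, arXiv:1303.0004.
13. J. Tits, *A local approach to buildings*, in *The Geometric Vein*, Springer, 1981, 519–547.
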